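\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\mathrm{ex}}
\newcommand\biex{\mathrm{biex}}
\newcommand\sur{\mathrm{sur}}
\newcommand\cD{{\mathcal D}}

\title{On degree powers and convex degree sums in $F$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_r(n,F)$ be the maximum of $\sum_v d(v)^r$ over $F$-free graphs of order $n$, where $\chi(F)=k+1\ge3$. For a fixed positive integer $r$, Gerbner found the order of magnitude of $\ex_r(n,F)-\ex_r(n,K_{k+1})$. We determine it for all real $0<r\le cn$, with constants that depend only on $F$. In particular, if $F$ has a color-critical edge, then the extremal graphs are complete $k$-partite throughout this range. The range is best possible up to the value of $c$. These results come from a theorem on arbitrary non-decreasing convex functions of the degrees.

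For fixed exponents below the threshold at which the Tur\'an graph stops being optimal, we also find the best constants in the second-order term. If moreover $\ex(n,F)$ exceeds the size of the Tur\'an graph by $O(1)$, we show that every graph extremal for $\ex_r(n,F)$ is extremal for $\ex(n,F)$.
\end{abstract}

\section{Introduction}

For a graph $G$ and a function $f$, put $e_f(G)=\sum_{v\in V(G)}f(d(v))$, and let $\ex_f(n,F)$ be the maximum of $e_f(G)$ over $F$-free graphs of order $n$. Graphs attaining the maximum are called \textit{extremal}. When $f(d)=d^r$, we write $e_r(G)$ and $\ex_r(n,F)$. This case was introduced by Caro and Yuster \cite{cy}, and $\ex_1(n,F)$ is twice the Tur\'an number $\ex(n,F)$. For an integer $r\ge2$, the choice $f(d)=\binom dr$ gives $\ex(n,S_r,F)$, the maximum number of stars with $r$ leaves.

Throughout the paper, $F$ is a fixed graph with $\chi(F)=k+1\ge3$; see \cite{glmp,hll} for recent work on bipartite $F$. Erd\H os \cite{erd} proved that the degree sequence of a $K_{k+1}$-free graph is dominated termwise by that of a complete $k$-partite graph. Hence, for non-decreasing $f$, the value $\ex_f(n,K_{k+1})$ is attained by a complete $k$-partite graph. This need not be the balanced one, the Tur\'an graph $T(n,k)$. For fixed $r$ we have $\ex_r(n,F)=(1+o(1))\ex_r(n,K_{k+1})$, see Bollob\'as and Nikiforov \cite{bn2}. Pikhurko and Taraz \cite{pt} proved an approximate form of the theorem of Erd\H os for every $F$, which gives asymptotic results for more general functions.

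The next term is governed by the \textit{decomposition family} $\cD(F)$. Its members are the subgraphs of $F$ induced by two classes of a proper $(k+1)$-coloring. We write $\biex(x,F)=\ex(\lceil x\rceil,\cD(F))$. For large $x$, this vanishes exactly when $F$ has a \textit{color-critical edge}, that is, an edge $e$ with $\chi(F-e)=k$. Building on work of Ma and Qiu \cite{mq}, Gerbner proved the following.

\begin{thm}[Gerbner \cite{ger}]\label{old}
For every fixed positive integer $r$, there is a complete $k$-partite graph $T$ of order $n$ with $\ex_r(n,F)=e_r(T)+\Theta(\biex(n,F)n^{r-1})$.
\end{thm}

His proof expands $e_r$ as a combination of star counts, so it needs $r$ to be a fixed integer. Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko \cite{cillp} obtained the color-critical case for every fixed real $r\ge1$. We treat every $F$ and allow the exponent to grow linearly with $n$.

\begin{thm}\label{powers}
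There are $c>0$ and $n_0$ such that the following hold for $n\ge n_0$. These numbers and the implicit constants depend only on $F$.

\textbf{(i)} For every real $0<r\le cn$,
\[\ex_r(n,F)=\ex_r(n,K_{k+1})+\Theta\left(rn^{r-1}\,\biex\left(\frac n{r+1},F\right)\right).\]

\textbf{(ii)} For every integer $2\le r\le cn$,
\[\ex(n,S_r,F)=\ex(n,S_r,K_{k+1})+\Theta\left(\binom n{r-1}\biex\left(\frac nr,F\right)\right).\]

If $F$ has a color-critical edge, then in both problems every extremal graph is complete $k$-partite.
\end{thm}

The next proposition shows that the linear range cannot be extended in general, for instance when $F=C_5$. It also identifies the graphs for which the exact result holds for all exponents.

\begin{proposition}\label{beyond}
Let $n\ge n_0(F)$. If $F$ has $k-1$ vertices whose deletion leaves exactly one edge, then $\ex_r(n,F)=\ex_r(n,K_{k+1})$ for every $r>0$. Otherwise $\ex_r(n,F)>\ex_r(n,K_{k+1})$ for every $r\ge n$.
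\end{proposition}

The upper bounds in Theorem \ref{powers} follow from our main result. Call a function $f$ on $\{0,\dots,n-1\}$ \textit{admissible} if it is convex and non-decreasing, with $f(0)=0<f(n-1)$. Its \textit{width} is
\[m=\max_{1\le x\le n}\frac{xf(n-x)}{f(n-1)}.\]
As $mf(n-1)\le\ex_f(n,K_{k+1})\le kmf(n-1)$, large width means that no single vertex can supply a large share of the optimum. For $1\le r\le n$, the width of $d^r$ is $\Theta(n/r)$.

\begin{thm}\label{main}
There is $C=C(F)$ such that for every $n$ and every admissible $f$ of width $m\ge C$,
\[\ex_f(n,K_{k+1})\le\ex_f(n,F)\le\left(1+C\,\frac{\biex(m,F)}{m^2}\right)\ex_f(n,K_{k+1}).\]
If $F$ has a color-critical edge, then every extremal graph is complete $k$-partite.
\end{thm}

Proposition \ref{beyond} shows that the condition on the width is needed. Convexity is needed too. Let $f(0)=0$, $f(n-1)=2$ and $f=1$ elsewhere. Then $m=(n-1)/2$ and $\ex_f(n,K_3)=n+1$, but the $C_5$-free graph $K_{1,1,n-2}$ has $e_f=n+2$.

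Next we look for the constants in Theorem \ref{old}. Put $\rho=1-1/k$. Let $r_k$ be the supremum of those $r$ for which $\sum_{i=1}^kp_i(1-p_i)^r\le\rho^r$ for all non-negative $p_1,\dots,p_k$ with sum 1. Results of Bollob\'as and Nikiforov \cite{bn1} give $k\le r_k\le k+\lceil\sqrt{2k}\rceil$, and a short calculation gives $r_2=3$. Let $\sur(n)=\ex(n,F)-|E(T(n,k))|$, and let $\sigma(F)$ be the minimum size of a class in a proper $(k+1)$-coloring of $F$.

\begin{thm}\label{const}
Fix $1\le r<r_k$, and put $\alpha=r\rho^{r-1}$ and $\alpha'=k(1-\rho^r)$. Then
\[(2\alpha-o(1))\,\sur(n)\,n^{r-1}\le\ex_r(n,F)-e_r(T(n,k))\le(\alpha+\alpha'+o(1))\,\sur(n)\,n^{r-1}.\]
The lower bound is asymptotically tight whenever $\sigma(F)=1$ or $\biex(n,F)/n\to\infty$. The upper bound is asymptotically tight for $F=2K_{k+1}$.
\end{thm}

For bounded $\biex(n,F)$, Gerbner \cite{ger} transferred the extremal structure from $\ex(n,F)$ to $\ex_r(n,F)$, assuming that \emph{every} graph extremal for $\ex(n,F)$ is a Tur\'an graph with edges added inside one part. We remove this assumption for $r<r_k$ and weaken it for all other exponents.

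\begin{thm}\label{transfer}
Fix a real $r\ge1$, suppose that $\biex(n,F)=O(1)$, and let $G$ be extremal for $\ex_r(n,F)$, where $n$ is large.

\textbf{(i)} If $r<r_k$, then $G$ is extremal for $\ex(n,F)$.

\textbf{(ii)} Suppose that for infinitely many $N$, some graph extremal for $\ex(N,F)$ has a non-empty independent set completely joined to all other vertices. Then $G$ arises from a complete $k$-partite graph by adding and deleting $O(1)$ edges, and the same changes turn $T(n,k)$ into a graph extremal for $\ex(n,F)$.

\textbf{(iii)} For every $r>r_2=3$, there is a $3$-chromatic $F$ with $\biex(n,F)=O(1)$ for which the conclusion of \textbf{(ii)} fails.
\end{thm}

Part \textbf{(i)} is an analogue of a theorem of Wang, Kang and Xue \cite{wkx} on the spectral radius. For integers $r\ge2$, we prove Theorems \ref{const} and \ref{transfer} also with $r!\binom dr$ in place of $d^r$, so they apply to counting stars. We leave open the range $cn<r<n$, and the best constants when $r\ge r_k$ and $\biex(n,F)$ is unbounded.

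The main difficulty in Theorem \ref{main} is that the parts of an optimal graph may have very different orders of magnitude, and some may have constant size. Stability up to $o(n^2)$ edges says nothing about such parts. We therefore run the greedy procedure of Erd\H os with the weights $1/(n-d(v))$ of the Caro--Wei bound, which give every part about the same mass. The same procedure, without weights, underlies F\"uredi's proof of stability \cite{fur}. Convexity then lets us estimate local changes by edge weights of the form $w_u+w_v$; Tur\'an problems with such weights were studied in \cite{bet,xjg}. The passage from stability to the structure of extremal graphs follows the outline of \cite{sim,mq,ger}.

Section \ref{two} deals with complete multipartite graphs. In Section \ref{three} we describe the extremal graphs and prove Theorem \ref{main}. Section \ref{four} contains the proofs of Theorem \ref{powers} and Proposition \ref{beyond}, and Section \ref{five} those of Theorems \ref{const} and \ref{transfer}.

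\section{Convex functions and complete multipartite graphs}\label{two}

We prove uniform statements by ruling out sequences of counterexamples. Thus $n$, $f$ and $G$ are terms of a sequence with $n\to\infty$. We pass to subsequences freely, so a bounded non-negative quantity may be assumed to be either $o(1)$ or $\Omega(1)$. Implicit constants may depend on the sequence, but estimates about vertices are uniform over the vertices concerned.

Let $f$ be admissible with width $m$. Put $g(x)=f(n-x)$ for $1\le x\le n$ and $g(x)=0$ for $x>n$. For positive integers $x$, define
\[h(x)=xg(x),\qquad w(x)=g(x)-g(x+1),\qquad\psi(x)=g(x)-xw(x),\]
and let $h(0)=0$. We scale $f$ so that $\max h=1$, and thus $g(1)=1/m$. Write
\[\tau=\ex_f(n,K_{k+1})=\max\Big\{\sum_{i=1}^kh(y_i):\ y_1+\dots+y_k=n\Big\},\]
so that $1\le\tau\le k$. The function $g$ is convex and non-increasing. Hence $w$ is non-negative and non-increasing, and
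\begin{equation}\label{tangent}
g(y)\ge g(x)+(x-y)w(x)\qquad\text{for all }x,y\ge1.
\end{equation}
Multiplying by $y=x+s$, we obtain
\begin{equation}\label{htangent}
h(x+s)\ge h(x)+s\psi(x)-s^2w(x)\qquad\text{for all integers }s>-x.
\end{equation}

\begin{lemma}\label{slopes}
For every $x\ge1$,
\[g(x)\le\frac1{\max\{x,m\}},\qquad xw(x)\le\frac4{\max\{x,m\}},\qquad w(x)\ge\frac{g(x)^2}4.\]
Moreover, $h(x')=h(x)+o(1)$ whenever $x'=(1+o(1))x$.
\end{lemma}

\begin{proof}
The first bound follows from the scaling. For $y=\lceil x/2\rceil$ we have $g(y)\ge(x+1-y)w(x)\ge xw(x)/2$, which gives the second. For the third, assume $g(x)>0$. Then $w(x)>0$, as $g$ is convex and eventually zero. With $s=\lfloor g(x)/(2w(x))\rfloor$, inequality \eqref{tangent} gives $1\ge h(x+s)\ge\frac{g(x)}{2w(x)}\cdot\frac{g(x)}2$. Finally, $|\psi(x)|\le4/x$ and $w(x)\le4/x^2$, so the last statement follows by applying \eqref{htangent} at $x$ and at $x'$.
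\end{proof}

In a nearly optimal partition, only the largest part can make a negligible contribution. The next lemma proves this and describes the exceptional case.

\begin{lemma}\label{parts}
Let $y_1,\dots,y_k$ be non-negative integers with $n-o(n)\le\sum y_i\le n$, and let $y_\ell$ be a largest one. Then $\sum h(y_i)\le\tau+o(1)$. If $\sum h(y_i)=\tau+o(1)$, then the following hold for every $i\ne\ell$.

\textbf{(i)} $h(y_i)=\Omega(1)$.

\textbf{(ii)} If $h(y_\ell)=o(1)$, then $y_\ell\ge(2-o(1))y_i$ and $y_\ell w(y_\ell)=o(1/y_i)$.
\end{lemma}

\begin{proof}
For the first statement, increase $y_\ell$ until the sum is $n$ and apply Lemma \ref{slopes}.

Suppose that $h(y_i)=o(1)$ along a subsequence, and put $Y=y_i+y_\ell$. If $y_i=o(n)$, then $h(Y)=h(y_\ell)+o(1)$. If $y_i=\Omega(n)$, then $h(y_\ell)\le y_\ell g(y_i)=o(1)$. In both cases $h(Y)\ge h(y_i)+h(y_\ell)-o(1)$. Choose $z$ with $h(z)=1$, and let $s=\min\{z,\lfloor Y/2\rfloor\}$. Then $h(s)\ge s/z=\Omega(1)$. Convexity and $g(n)=0$ give $g(Y)\le g(s)(n-Y)/(n-s)$, so
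\[h(s)+h(Y-s)-h(Y)\ge s\big(g(s)-g(Y)\big)\ge h(s)\frac{Y-s}n=\Omega(1).\]
Replacing $y_i,y_\ell$ by $s,Y-s$ contradicts the first statement. This proves \textbf{(i)}.

Both assertions of \textbf{(ii)} are clear if $y_i=o(n)$, so let $y_i=\Omega(n)$. Fix a small $\delta>0$ and take $s=\pm\lfloor\delta n\rfloor$. By the first statement,
\[h(y_i+s)+h(y_\ell-s)\le h(y_i)+h(y_\ell)+o(1).\]
Applying \eqref{htangent} to both terms on the left gives $s(\psi(y_i)-\psi(y_\ell))\le O(\delta^2)+o(1)$. Applying it only to the first, and using $h(y_\ell-s)\ge0$, gives $s\psi(y_i)\le O(\delta^2)+o(1)$. Since $\delta$ and the sign are arbitrary, $\psi(y_i)$ and $\psi(y_\ell)$ are both $o(1/n)$. Also $g(y_\ell)=o(1/n)$, so $y_\ell w(y_\ell)=o(1/n)$. Finally, \eqref{tangent} gives
\[g(y_\ell)\ge\psi(y_i)+(2y_i-y_\ell)w(y_i).\]
Here $w(y_i)=\Omega(n^{-2})$ by \textbf{(i)} and Lemma \ref{slopes}, and therefore $2y_i-y_\ell\le o(n)$.
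\end{proof}

We will also use three standard facts about $\cD(F)$. Let $t=|V(F)|$. First, adding isolated vertices and averaging over induced subgraphs show that for integers $t\le N\le N'$,
\begin{equation}\label{mono}
\biex(N,F)\le\biex(N',F)\le\biex(N,F)\binom{N'}2\Big/\binom N2.
\end{equation}
Second, if $\sigma(F)\ge2$, then stars are $\cD(F)$-free, so $\biex(N,F)\ge N-1$.

Third, in a complete $k$-partite graph we can add at least $\biex(N,F)/2$ edges to a part of order $N$ without creating $F$. Indeed, insert a largest bipartite subgraph of an extremal $\cD(F)$-free graph. A copy of $F$ would inherit a proper $(k+1)$-coloring with two classes in that part, and these would form a member of $\cD(F)$.

\section{The structure of the extremal graphs}\label{three}

In this section we assume that $m\to\infty$ and that $G$ is an $F$-free graph on an $n$-element set $V$. Let $X(v)=V\setminus N(v)$, so $v\in X(v)$, and let $x(v)=|X(v)|$. Then $e_f(G)=\sum_vg(x(v))$. We write $w_v=w(x(v))$ and $W(A)=\sum_{v\in A}w_v$.

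Given non-negative vertex weights, the weight of a set is the sum of the weights of its elements, and the weight of a tuple is their product. We begin with a weighted form of two classical results; see Li \cite{li} for related and sharper weighted Tur\'an theorems.

\begin{lemma}\label{sample}
Let $\pi$ be a non-negative weighting with $\pi(V)=O(1)$ and $\max_v\pi(v)=o(1)$. Then the ordered $(k+1)$-cliques of $G$ have total weight $o(1)$, and
\[\sum_{u\in V}\sum_{v\in X(u)}\pi(u)\pi(v)\ge\frac{\pi(V)^2}k-o(1).\]
\end{lemma}

\begin{proof}
We may assume $\pi(V)=\Omega(1)$. Fix $N$, and sample $N$ vertices independently with probabilities proportional to $\pi$. With probability $1-o(1)$ they are distinct, and so span an $F$-free graph of order $N$. For some $\varepsilon_N\to0$, every such graph has at most $(1-1/k+\varepsilon_N)\binom N2$ edges \cite{es} and at most $\varepsilon_N\binom N{k+1}$ copies of $K_{k+1}$ \cite{as}. Take expectations, and then let $N\to\infty$.
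\end{proof}

Put $\lambda(v)=1/\max\{x(v),m\}$. Note that $\lambda(v)\ge g(x(v))$ and $\lambda(v)\ge1/n$. Let $\kappa_j(R)$ be the total $\lambda$-weight of the ordered $j$-cliques inside $R$.

\begin{lemma}\label{greedy}
There are disjoint sets $U_1,\dots,U_k$ with $\lambda(V\setminus\bigcup U_i)=o(1)$ such that for every $i$, we have $x(v)\ge|U_i|$ for all $v\in U_i\cup\dots\cup U_k$, and $\kappa_{k+2-i}(U_i\cup\dots\cup U_k)=o(1)$.
\end{lemma}

\begin{proof}
If $\lambda(V)\le k+2$, let $R_1=V$. Otherwise choose $R_1$ with $k+1\le\lambda(R_1)\le k+2$. By Lemma \ref{sample}, there is a positive $\varepsilon=o(1)$ with $\kappa_{k+1}(R_1)\le\varepsilon^{k+1}$.

Suppose that $i\le k$ and $\kappa_{k+2-i}(R_i)\le\varepsilon^{k+2-i}$. Let $R_i'$ consist of the vertices $v\in R_i$ with $\kappa_{k+1-i}(R_i\cap N(v))\le\varepsilon^{k+1-i}$. Markov's inequality gives $\lambda(R_i\setminus R_i')\le\varepsilon$. Choose $v_i\in R_i'$ with $x(v_i)$ minimum, and put
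\[U_i=R_i'\cap X(v_i),\qquad R_{i+1}=R_i'\cap N(v_i).\]
If $R_i'$ is empty, let both sets be empty. Then $\kappa_{k+1-i}(R_{i+1})\le\varepsilon^{k+1-i}$, and $x(v)\ge|U_i|$ on $R_i'$. In particular, $\lambda(U_i)\le1$.

At the end $\lambda(R_{k+1})\le\varepsilon$, so $\lambda(R_1\setminus\bigcup U_i)\le(k+1)\varepsilon$. Hence $\lambda(R_1)\le k+o(1)$, which forces $R_1=V$. Since $U_i\cup\dots\cup U_k\subseteq R_i'$, the lemma follows.
\end{proof}

We now prove a stability statement in which each error is measured on the scale of its own part.

\begin{lemma}\label{stab}
Suppose that $e_f(G)\ge\tau$. Along a subsequence, there are disjoint sets $A_1,\dots,A_k$ of orders $a_1,\dots,a_k$ with the following properties.

\textbf{(a)} $a_i=\Omega(m)$, $\sum a_i=n-o(n)$, $\sum h(a_i)=\tau+o(1)$, and $x(v)\ge a_i$ for $v\in A_i$.

\textbf{(b)} There are $o(a_i^2)$ edges inside $A_i$ and $o(a_i^2)$ non-adjacent pairs between $A_i$ and $V\setminus A_i$. For $i\ne j$, there are $o(a_ia_j)$ non-adjacent pairs between $A_i$ and $A_j$.

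\textbf{(c)} Call $i$ \emph{tight} if $h(a_i)=\Omega(1)$. If $i$ is tight, then $w_v=\Omega(a_i^{-2})$ for $v\in A_i$. Every $i<k$ is tight. If $k$ is not tight, then $a_k=\Omega(n)$ and $W(A_k)=o(1/a_i)$ for all $i<k$.
\end{lemma}

\begin{proof}
Take the sets of Lemma \ref{greedy} and put $y_i=|U_i|$. Then $\sum y_i=n-o(n)$ and
\begin{equation}\label{chain}
\tau-o(1)\le\sum_i\sum_{v\in U_i}g(x(v))\le\sum_ih(y_i)\le\tau+o(1).
\end{equation}
We will choose $A_i\subseteq U_i$ with $a_i=(1-o(1))y_i$, so $i$ is tight exactly when $h(y_i)=\Omega(1)$.

Let $i$ be tight. Then $y_i\ge mh(y_i)=\Omega(m)$. For a small fixed $\delta>0$ and $y_i\le x\le(1+\delta)y_i$, Lemma \ref{slopes} gives $g(x)\ge g(y_i)-4\delta/y_i\ge g(y_i)/2$, and then $w(x)=\Omega(y_i^{-2})$. Thus a vertex $v\in U_i$ with $x(v)>(1+\delta)y_i$ has $g(y_i)-g(x(v))=\Omega(\delta/y_i)$. By \eqref{chain}, there are $o(y_i)$ such vertices. Letting $\delta$ tend to zero slowly, we get $A_i\subseteq U_i$ of order $(1-o(1))y_i$, on which $x(v)=(1+o(1))a_i$ and $w_v=\Omega(a_i^{-2})$.

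By Lemma \ref{parts}, at most one index $\ell$ is not tight, and then $y_\ell\ge(2-o(1))y_i$ for all $i\ne\ell$. If $\ell<k$, then $k$ is tight, while all $v\in U_k$ have $x(v)\ge y_\ell\ge(2-o(1))y_k$. This contradicts the previous paragraph. So $\ell=k$, and in this case we put $A_k=U_k$. Since $W(A_k)\le y_kw(y_k)$, we have proved \textbf{(a)} and \textbf{(c)}. Note also that $\lambda(v)=\Omega(1/a_i)$ on every $A_i$.

Let $M_{ij}$ be the number of non-adjacent pairs between $A_i$ and $A_j$. For $i<j$, the index $i$ is tight, so $M_{ij}=O(a_i^2)$.

\begin{clm}\label{last}
If $k$ is not tight, then $M_{ik}=o(a_i^2)$ for every $i<k$.
\end{clm}

\begin{proof}[Proof of Claim]
Put $b=\sum_{i<k}M_{ik}/a_i^2=O(1)$ and $A=\bigcup_{i<k}A_i$. Fix $0<\delta<1$. Let $\pi$ equal $1/a_i$ on $A_i$ for $i<k$, equal $(1-\delta)/a_k$ on $A_k$, and vanish elsewhere. We estimate the double sum in Lemma \ref{sample}. As $2\pi(u)\pi(v)\le\pi(u)^2+\pi(v)^2$, the pairs inside $A$ contribute at most
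\[\sum_{u\in A}\pi(u)^2|X(u)\cap A|\le k-1-b+o(1).\]
The pairs between $A$ and $A_k$, in both orders, contribute at most $(1-\delta)b+o(1)$, because $a_k\ge(2-o(1))a_i$. The pairs inside $A_k$ contribute at most $(1-\delta)^2$. Hence
\[k-2\delta+\delta^2-\delta b+o(1)\ge(k-\delta)^2/k\ge k-2\delta.\]
So $b\le\delta+o(1)$, and $\delta$ was arbitrary.
\end{proof}

We prove the first sentence of \textbf{(b)} for $A_j$, together with $M_{ij}=o(a_ia_j)$ for all $i<j$, by downward induction on $j$. By the induction hypothesis, any two of $A_j,\dots,A_k$ are joined with density $1-o(1)$. Pick two random vertices of $A_j$ and one from each later set. If $A_j$ spanned $\Omega(a_j^2)$ edges, these would form a clique with probability $\Omega(1)$. Then $\kappa_{k+2-j}(U_j\cup\dots\cup U_k)=\Omega(1)$, contrary to Lemma \ref{greedy}. So $A_j$ spans $o(a_j^2)$ edges.

If $j$ is tight, then $\sum_{v\in A_j}x(v)=(1+o(1))a_j^2$, so only $o(a_j^2)$ non-adjacent pairs leave $A_j$. Thus $M_{ij}$ is both $o(a_j^2)$ and $O(a_i^2)$, and the geometric mean gives $M_{ij}=o(a_ia_j)$. If $j=k$ is not tight, both estimates follow from Claim \ref{last}, since $a_k=\Omega(n)$ and only $o(n)$ vertices lie outside $\bigcup A_i$.
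\end{proof}

For extremal graphs, we can control all but boundedly many vertices individually.

\begin{thm}\label{structure}
Fix $0<\varepsilon<1/(2t)$, and let $G$ be extremal for $\ex_f(n,F)$, where $m\to\infty$. Along a subsequence, $V$ has a partition into $B,V_1,\dots,V_k$ with the following properties.

\textbf{(i)} $|B|$ is bounded in terms of $\varepsilon$ and the sequence, and $B=\emptyset$ if $\sigma(F)=1$.

\textbf{(ii)} $|V_i|=\Omega(m)$, $\sum h(|V_i|)=\tau+o(1)$, and $h(|V_i|)=\Omega(1)$ for $i<k$.

\textbf{(iii)} Every vertex of $V_i$ has at most $\varepsilon|V_i|$ neighbors in $V_i$, and at most $\varepsilon|V_j|$ non-neighbors in $V_j$ for each $j\ne i$.

\textbf{(iv)} Every $G[V_i]$ is $\cD(F)$-free.
\end{thm}

\begin{proof}
Complete $k$-partite graphs are $F$-free, so Lemma \ref{stab} applies. Fix a small $0<\gamma<1/2$, and let $B$ be the set of vertices with at least $\gamma a_i$ neighbors in every $A_i$. Choose $t$ independent random vertices from each $A_i$. With probability $1-o(1)$, they form a complete $k$-partite subgraph with parts of order $t$. Such a subgraph has at most $\sigma(F)-1$ common neighbors. Each vertex of $B$ is adjacent to all the chosen vertices with probability at least $\gamma^{kt}$. Hence $|B|(\gamma^{kt}-o(1))\le\sigma(F)-1$, which proves \textbf{(i)}.

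Place each $v\notin B$ in a set $V_i$ such that $v$ has fewer than $\gamma a_i$ neighbors in $A_i$. By Lemma \ref{stab}\textbf{(b)}, all but $o(a_i)$ vertices of $A_i$ must be placed in $V_i$. Every vertex of $V_i$ has at least $a_i/2$ non-neighbors in $A_i$, so the same statement gives $|V_i\setminus A_i|=o(a_i)$. Thus $|V_i\triangle A_i|=o(a_i)$, and \textbf{(ii)} follows. Also, $x(v)\ge a_i/2$ and $w_v\le16/a_i^2$ for $v\in V_i$.

Next we show that for every $j$,
\begin{equation}\label{average}
\sum_{a\in A_j}W(X(a)\setminus A_j)=\sum_{u\notin A_j}w_u|X(u)\cap A_j|=o(1).
\end{equation}
A vertex $u$ contributes at most $w_ux(u)\le4/\max\{x(u),m\}$. So $B$ contributes $o(1)$, and so does each $V_i\setminus A_i$. For $i\ne j$, we have $w_u\le4/a_i^2$ on $A_i$, and $o(a_i^2)$ non-adjacent pairs leave $A_i$. So $A_i$ contributes $o(1)$ too, proving \eqref{average}. By \eqref{average}, Lemma \ref{stab}\textbf{(b)} and Markov's inequality, there is a set $Q_j\subseteq A_j$ of $t+1$ vertices such that $Y_j=\bigcup_{a\in Q_j}X(a)$ satisfies
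\[|Y_j\setminus A_j|=o(a_j),\qquad W(Y_j\setminus A_j)=o(1/a_j).\]

Fix $v\in V_i$, and put $\omega(Z)=\sum_{u\in Z}(w_v+w_u)$. For any $j$, let $G'$ be obtained by changing the neighborhood of $v$ to $V\setminus(Y_j\cup\{v\})$. In a copy of $F$ in $G'$, we could replace $v$ by an unused vertex of $Q_j$ and obtain a copy in $G$. So $G'$ is $F$-free. By extremality and \eqref{tangent},
\[0\ge e_f(G')-e_f(G)\ge\sum_uw_u\big(d_{G'}(u)-d_G(u)\big)=\omega(X(v)\setminus\{v\})-\omega(Y_j\setminus\{v\}).\]
Since $a_j\to\infty$, it follows that
\begin{equation}\label{rewire}
\omega(X(v))\le\omega(A_j)+o(w_va_j+1/a_j)\qquad\text{for every }j.
\end{equation}
The set $A_i\setminus X(v)$ has fewer than $\gamma a_i$ vertices, so $\omega(A_i\setminus X(v))\le20\gamma/a_i$. The case $j=i$ of \eqref{rewire} therefore gives
\begin{equation}\label{missing}
\omega(X(v)\setminus A_i)\le21\gamma/a_i.
\end{equation}

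We claim that for $j\ne i$ and $u\in A_j$,
\begin{equation}\label{pair}
w_v+w_u=\Omega\left(\frac1{a_ia_j}\right),
\end{equation}
with a constant independent of $\gamma$. If $i$ is not tight, then $a_i=\Omega(n)$ and $w_u=\Omega(a_j^{-2})$, which suffices. If $i$ is tight, the left side of \eqref{rewire} is at least $W(X(v)\cap A_i)=\Omega(1/a_i)$. For tight $j$, the right side is at most $2w_va_j+5/a_j=O(a_j(w_v+w_u))$. For non-tight $j$, it is at most $2w_va_j+o(1/a_i)$ by Lemma \ref{stab}\textbf{(c)}. Both cases give \eqref{pair}.

By \eqref{missing} and \eqref{pair}, the vertex $v$ has $O(\gamma a_j)$ non-neighbors in $A_j$. Choosing $\gamma$ small enough proves \textbf{(iii)}.

Finally, suppose that two color classes of $F$ are embedded in $G[V_i]$. Embed the other $k-1$ classes in the other parts, one vertex at a time. By \textbf{(iii)}, at most $t\varepsilon|V_j|+t<|V_j|$ vertices of $V_j$ are unavailable at any step. We obtain a copy of $F$, and this contradiction proves \textbf{(iv)}.
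\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is clear. If no $C$ works for the other assertions, take a counterexample for each $C=1,2,\dots$. Then $m\to\infty$, and we apply Theorem \ref{structure} to the corresponding extremal graphs $G$.

Let $z_1,\dots,z_k$ be the orders of $V_1\cup B,V_2,\dots,V_k$. For $v\in V_i$, we have $w_v=O(|V_i|^{-2})$, and \eqref{tangent} gives
\[g(x(v))\le g(z_i)+(z_i-x(v))w_v\le g(z_i)+\big(|N(v)\cap V_i|+|B|\big)w_v.\]
A vertex of $B$ contributes at most $1/m$ to $e_f(G)$. Summing, and using \textbf{(ii)} and \textbf{(iv)}, we get
\[e_f(G)\le\tau+O\left(\frac{|B|}m+\sum_{i=1}^k\frac{\biex(|V_i|,F)}{|V_i|^2}\right).\]
The sum is $O(\biex(m,F)/m^2)$ by \eqref{mono}. So is $|B|/m$, because $B\ne\emptyset$ implies $\sigma(F)\ge2$ and $\biex(m,F)\ge m-1$. As $\tau\ge1$, the required inequality holds for all late terms of our subsequence.

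If $F$ has a color-critical edge, then $B=\emptyset$ and every $V_i$ is independent. Every pair between two parts has an end in some $V_i$ with $i<k$. For such $i$ we have $g(|V_i|)>0$, hence $w(|V_i|)>0$. So if any of these pairs were missing, we would have $e_f(G)<\sum h(|V_i|)\le\tau$. Thus $G$ is complete $k$-partite, and the late terms are not counterexamples.
\end{proof}

\section{Degree powers and stars}\label{four}

Let $d_0$ be the minimum degree of $T(n,k)$. All degrees in $T(n,k)$ are $d_0$ or $d_0+1$. Comparing $f$ with the linear function that agrees with it at these two points, we see that for convex $f$ and any graph $G$ of order $n$,
\begin{equation}\label{jensen}
e_f(G)-e_f(T(n,k))\ge2\big(f(d_0+1)-f(d_0)\big)\big(|E(G)|-|E(T(n,k))|\big).
\end{equation}
For concave $f$, the reverse inequality holds.

\begin{proof}[Proof of Theorem \ref{powers}]
In this proof all constants depend only on $F$. First let $1\le r\le cn$ with $c\le1/2$, and let $f(d)$ be $d^r$ or $\binom dr$. For $1\le x\le n$, the ratio $g(x)/g(1)$ equals, respectively,
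\[\left(1-\frac{x-1}{n-1}\right)^r\qquad\text{or}\qquad\prod_{j=1}^{x-1}\max\left\{0,1-\frac r{n-j}\right\}.\]
Both are at most $e^{-r(x-1)/n}$, and both are at least $1/2$ at $x=\lceil n/(4r)\rceil$. Hence $n/(8r)\le m\le n/r$. For small $c$, Theorem \ref{main} applies, and in the scaling of Section \ref{two} it gives $\ex_f(n,F)-\tau=O(\biex(m,F)/m^2)$.

For the lower bound, let $z$ be the order of a smallest part of an optimal complete $k$-partite graph. Lemma \ref{parts}\textbf{(i)} holds for every sequence, so $h(z)\ge c_k$ for a constant $c_k>0$ and all $n\ge n_0(k)$. Therefore $c_km\le ze^{-r(z-1)/n}$, and so $z=\Theta(m)$. In particular, $z\ge t$ if $c$ is small. Add at least $\biex(z,F)/2$ edges to this part without creating $F$. By \eqref{tangent}, Lemma \ref{slopes} and \eqref{mono}, the gain is at least $w(z)\biex(z,F)=\Omega(\biex(m,F)/m^2)$.

Undoing the scaling, we obtain
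\[\ex_f(n,F)-\ex_f(n,K_{k+1})=\Theta\left(\frac{f(n-1)}m\,\biex(m,F)\right).\]
The factor $f(n-1)/m$ is $\Theta(rn^{r-1})$ for powers and $\Theta(\binom n{r-1})$ for stars. Together with \eqref{mono} and the last sentence of Theorem \ref{main}, this proves all assertions for $r\ge1$. In particular,
\begin{equation}\label{surplus}
\sur(n)=\Theta(\biex(n,F)).
\end{equation}

Now let $0<r<1$. The reverse of \eqref{jensen} and Tur\'an's theorem give $\ex_r(n,K_{k+1})=e_r(T(n,k))$. Since $(d_0+1)^r-d_0^r\le3rn^{r-1}$, the same inequality and \eqref{surplus} give the upper bound. For the lower bound, add $\Omega(\biex(n,F))$ edges to a part of $T(n,k)$; each gains at least $2rn^{r-1}$. Finally, the reverse of \eqref{jensen} shows that an extremal graph has at least $|E(T(n,k))|$ edges. If $F$ has a color-critical edge, it is therefore complete $k$-partite by the case $r=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{beyond}]
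Suppose that $F$ has such a set of $k-1$ vertices. The remaining edge is color-critical, so Theorem \ref{powers} covers $r\le1$. Let $r\ge1$ vary arbitrarily with $n$, scale $d^r$ as in Section \ref{two}, and let $G$ be $F$-free. Put $R_1=V(G)$. For $i<k$, choose $v_i\in R_i$ with $x(v_i)$ minimum, and let $U_i=R_i\cap X(v_i)$ and $R_{i+1}=R_i\cap N(v_i)$. Both sets are empty if $R_i$ is. Then $x(v)\ge|U_i|$ on $R_i$.

If $|R_k|\ge t$, then $R_k$ is independent, since it is completely joined to the clique $v_1,\dots,v_{k-1}$. Hence $e_f(G)\le\sum_{i<k}h(|U_i|)+h(|R_k|)\le\tau$. If $|R_k|<t$, then some $U_i$ has order $\Omega(n)$, so each vertex of $R_k$ contributes $O(1/n)$. Lemma \ref{parts}\textbf{(i)} does not require $m\to\infty$, and with $y_k=0$ it shows that $\sum_{i<k}h(|U_i|)\le\tau-\Omega(1)$. So again $e_f(G)\le\tau$ for large $n$.

Suppose now that $F$ has no such set and $r\ge n$. Then $h(x)/h(1)\le xe^{1-x}$, which is at most $2/e$ for $x\ge2$ and is $o(1)$ for $x\ge n/k$. So the optimal complete $k$-partite graph has $k-1$ parts of order one. Adding an edge to its large part increases $e_r$, and by our assumption it does not create $F$.
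\end{proof}

\section{The connection to the ordinary Tur\'an number}\label{five}

In this section $r\ge1$ is fixed, and $f(d)$ is either $d^r$ or, for integer $r$, the polynomial $r!\binom dr$. We no longer scale $f$, so $w_v=f(d(v))-f(d(v)-1)$. Let $G$ be extremal for $\ex_f(n,F)$. As $m=\Theta(n)$, Theorem \ref{structure} applies along a subsequence of any given sequence, and it suffices to work along this subsequence. Let $T$ be the complete $k$-partite graph with parts $V_1\cup B,V_2,\dots,V_k$.

We may assume that $|V_i|/n\to p_i>0$. The vector $(p_i)$ maximizes $\sum\varphi(p_i)$ subject to $\sum p_i=1$, where $\varphi(p)=p(1-p)^r$. We have
\[\varphi''(p)=r(1-p)^{r-2}\big((r+1)p-2\big).\]
By strict convexity, at most one $p_i$ exceeds $2/(r+1)$. All the $\varphi'(p_i)$ are equal, so the other coordinates coincide. After relabeling, $p_1=\dots=p_{k-1}\le p_k$.

Suppose that $r<r_k$, and take $r'>r$ satisfying the inequality in the definition of $r_k$. By the power mean inequality,
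\[\sum p_i(1-p_i)^r\le\Big(\sum p_i(1-p_i)^{r'}\Big)^{r/r'}\le\rho^r.\]
Equality holds for a maximizer, so every $p_i$ is $1/k$. Moreover, $r'\le2k-1$, as otherwise $p(1-p)^{r'}$ is strictly convex near $1/k$. Hence $\varphi''(1/k)<0$, and the second derivative of $xf(n-x)$ is $-\Theta(n^{r-1})$ for $x=n/k+o(n)$. Balancing the parts one vertex at a time, we conclude that
\begin{equation}\label{balance}
\text{if $r<r_k$, then either $T\cong T(n,k)$ or } e_f(T)\le e_f(T(n,k))-\Omega(n^{r-1}).
\end{equation}

For arbitrary $r$, put $\beta=\biex(n,F)=o(n^2)$. Let $I$ be the number of edges inside the sets $V_i$, and $J$ the number of non-adjacent pairs between them. We call these $I+J$ pairs \textit{wrong}. We have $I\le k\beta$ and $|B|n=O(\beta)$. By convexity,
\begin{equation}\label{linear}
0\le e_f(G)-e_f(T)\le\sum_{v\notin B}w_v\big(d_G(v)-d_T(v)\big)+\sum_{b\in B}\big(f(d_G(b))-f(d_T(b))\big).
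\end{equation}
Outside $B$ we have $w_v=\Theta(n^{r-1})$, so \eqref{linear} implies $J=O(\beta)$.

\begin{proof}[Proof of Theorem \ref{const}]
For the lower bound, apply \eqref{jensen} to a graph extremal for $\ex(n,F)$. If $\beta=0$, then $G=T$, and the upper bound follows from \eqref{balance}. So assume $\beta\ge1$. Let $B^+$ be the set of $b\in B$ with $d(b)>\rho n$, and put $\xi=\sum_{b\in B^+}(d(b)-\rho n)$.

\begin{clm}\label{resize}
Both $I-J+\xi$ and $\xi$ are at most $\sur(n)+o(\beta)$.
\end{clm}

\begin{proof}[Proof of Claim]
Call a vertex outside $B$ \textit{light} if it lies in at most $4(I+J)/\min_i|V_i|$ wrong pairs. This bound is $O(\beta/n)=o(n)$, and at least half of each $V_i$ is light. So we can greedily choose sets $Q_i\subseteq V_i$ of $t$ light vertices that are completely joined to each other.

Delete $B\setminus B^+$, and change the order of each $V_i$ by $o(n)$ so that $V_1\cup B^+,V_2,\dots,V_k$ have the orders of the parts of $T(n,k)$. To shrink $V_i$, delete light vertices outside $Q_i$. To enlarge it, add vertices joined to the common neighbors of $Q_i$ in the other sets $V_j$, and to the new vertices of those sets. The resulting graph is $F$-free, since new vertices in a copy of $F$ could be replaced by unused vertices of the corresponding sets $Q_i$. Each deleted or added vertex lies in $O(\beta/n)$ wrong pairs, and each degree in $B^+$ changes by $o(n)$. So the new graph has $|E(T(n,k))|+I-J+\xi+o(\beta)$ edges. This gives the first bound.

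For the second, split each original $V_i$ into classes according to the neighborhoods in $B$. Along a subsequence, each class has order $o(n)$ or $\Omega(n)$. Delete the small classes and correct all wrong pairs. The resulting graph is $F$-free: in a copy of $F$, replacing each vertex outside $B$ by a random vertex of its class would give a copy in $G$ with probability $1-o(1)$. Now $I=J=0$, and $\xi$ has changed by $o(\beta)$. The argument for the first bound, applied to this graph, gives the second.
\end{proof}

By Theorem \ref{structure}\textbf{(iii)}, every $v\notin B$ satisfies $|w_v/n^{r-1}-\alpha|\le\eta$, where $0<\eta<\alpha$ can be made arbitrarily small by the choice of $\varepsilon$. So the wrong pairs contribute at most $(2(\alpha+\eta)I-2(\alpha-\eta)J)n^{r-1}$ to \eqref{linear}.

Since $I+J=o(n^2)$, all but $o(n)$ vertices have $w_v=(\alpha+o(1))n^{r-1}$. Hence the pairs containing a given $b\in B$ contribute $\alpha(d(b)-\rho n)n^{r-1}+o(n^r)$ to the first sum in \eqref{linear}. The slope of the chord of $p^r$ over $[\rho,1]$ is $\alpha'\ge\alpha$. So the term of $b$ in the second sum is at most $\alpha'\max\{d(b)-\rho n,0\}n^{r-1}+o(n^r)$. Using \eqref{balance} and the first bound of Claim \ref{resize}, we get
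\begin{align*}
\frac{e_f(G)-e_f(T(n,k))}{n^{r-1}}&\le2(\alpha-\eta)(I-J)+4\eta I+(\alpha+\alpha')\xi+o(\beta)\\
&\le2(\alpha-\eta)\sur(n)+(\alpha'-\alpha+2\eta)\xi+4\eta k\beta+o(\beta).
\end{align*}
As $\eta$ is arbitrarily small, the second bound of Claim \ref{resize} and \eqref{surplus} give the upper bound of the theorem. If $\sigma(F)=1$ or $\beta/n\to\infty$, then $\xi=o(\beta)$, and we get the constant $2\alpha$ instead.

Finally, let $F=2K_{k+1}$. By a theorem of Moon \cite{moon}, for large $n$ the join of $K_1$ and $T(n-1,k)$ is extremal for $\ex(n,F)$, so $\sur(n)=n/k+O(1)$. This graph arises from $T(n,k)$ by joining one vertex to the rest of its part. That increases $e_f$ by $(1-\rho^r+\alpha/k+o(1))n^r=(\alpha+\alpha'+o(1))\sur(n)n^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Now $\beta=O(1)$, so $B=\emptyset$ and $G$ has $O(1)$ wrong pairs. In any graph with a partition into $k$ parts, define wrong pairs as above, and call a vertex \textit{plain} if it lies in none. A \textit{pattern} is such a partitioned graph with at least $t$ plain vertices in each part, considered up to adding and deleting plain vertices. As long as $t$ of them remain in each part, these operations do not affect whether $F$ is present.

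For a pattern, let $D_i$ be twice the number of edges inside the $i$th part, minus the number of non-adjacent pairs leaving it. The \textit{surplus} of the pattern is $\frac12\sum D_i$. Any pattern can be placed on $T(n,k)$ for large $n$, so by \eqref{surplus} the $F$-free patterns have a largest surplus $s^*$. The case $r=1$ of the previous paragraph then shows that $\sur(n)=s^*$ for large $n$.

Along a subsequence, the pattern of $G$ does not depend on $n$. Put $u_i=r(1-p_i)^{r-1}$, so $u_1=\dots=u_{k-1}\ge u_k>0$. Placing a fixed pattern on a complete $k$-partite graph with part orders $p_in+o(n)$ changes $e_f$ by $(\sum u_iD_i+o(1))n^{r-1}$. Hence \emph{the pattern of $G$ maximizes $\sum u_iD_i$ among all $F$-free patterns}.

In \textbf{(i)}, all the $u_i$ are equal, so $G$ has surplus $s^*$. Its pattern can also be placed on $T(n,k)$, so \eqref{balance} forces $T\cong T(n,k)$. Thus $|E(G)|=\ex(n,F)$.

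For \textbf{(ii)}, write
\[\sum_{i=1}^ku_iD_i=u_k\sum_{i=1}^kD_i+(u_1-u_k)\sum_{i<k}D_i.\]
For an $F$-free pattern, the first sum on the right is at most $2s^*$. So is the second, because deleting the non-plain vertices of the last part leaves a pattern with surplus at least $\frac12\sum_{i<k}D_i$.

Consider a large graph given by the assumption of \textbf{(ii)}, with its independent set $Z$. By \textbf{(i)} with $r=1$ and its proof, this graph has $O(1)$ wrong pairs and surplus $s^*$. Every $v\in Z$ has $X(v)=Z$, so $Z$ differs from a part in $O(1)$ vertices. Then $Z$ contains a plain vertex, so $Z$ is a part and all its vertices are plain. Making it the last part, we get an $F$-free pattern in which both sums equal $2s^*$. As $u_k>0$, the pattern of $G$ must have surplus $s^*$, which proves \textbf{(ii)}.

For \textbf{(iii)}, let $k=2$ and $r>3$. Then $\varphi''(1/2)>0$, so the maximizers $(p_1,p_2)$ are bounded away from $(1/2,1/2)$. We can therefore choose $q\ge2$, depending only on $r$, such that $(q-1)u_1>qu_2$. Take three disjoint copies of $K_{2q+1,2q+1}$, with sides $P_i,P_i'$ for $i=1,2,3$. Form $F$ by adding three \textit{links}:
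\begin{itemize}
\item a two-edge path with its center in $P_1$ and its ends in $P_2$;
\item a matching of size $2q$ between $P_2$ and $P_3$;
\item a matching of size $q+1$ between $P_3$ and $P_1$, together with one edge between $P_3'$ and $P_1'$.
\end{itemize}
Consider a 2-coloring of $F$ with at most $2q$ monochromatic edges. In each of the three copies the monochromatic edges form a cut, and the copy is $(2q+1)$-edge-connected, so it is properly colored. Two of $P_1,P_2,P_3$ have the same color, so all edges of some link are monochromatic. Conversely, each link is the set of monochromatic edges of some 2-coloring. It follows that $\chi(F)=3$. It also follows that, up to isolated vertices, $\cD(F)$ contains a two-edge path and a matching of size $2q$. Thus $\biex(n,F)=O(1)$.

In an $F$-free pattern, the two parts therefore induce matchings, of sizes $q_1,q_2\le2q-1$. Suppose that $q_1>q$. Because of the third link, no edge of the second matching is completely joined to the first matching. So at least $q_2$ pairs are missing between the parts, and the surplus is at most $2q-1$. The case $q_2>q$ is symmetric.

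On the other hand, the patterns with no missing pairs and $(q_1,q_2)=(q,q)$ or $(2q-1,0)$ are $F$-free. Indeed, they have at most $2q$ edges inside the parts, and no link fits into these edges. Hence $s^*=2q$, and only the first of these patterns attains it. Their values of $\sum u_iD_i$ are $2q(u_1+u_2)$ and $2(2q-1)u_1$, and the second is larger by the choice of $q$. So $G$ has surplus less than $s^*$. Since $T$ is the only complete bipartite graph within $O(1)$ changes of $G$, the conclusion of \textbf{(ii)} fails.
\end{proof}

\end{document}
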